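\documentclass[11pt, a4paper]{amsart}
\usepackage{amsthm, amssymb, mathtools, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}

\title{Area, minimal surfaces and the dimension of limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanders bounded the Hausdorff dimension $\delta$ of the limit set of a quasi-Fuchsian group from below by an average of the curvature of an incompressible minimal surface. We strengthen this inequality by showing that such a surface $\Sigma$, in a hyperbolic manifold of any dimension, has area at least $\pi\lvert\chi(\Sigma)\rvert(1+\delta)/\delta^2$. Among bounds valid in all dimensions this one is optimal, for every genus and every value of $\delta$. For quasi-Fuchsian groups it allows Sanders' lower bound to be raised to the power $4/3$, and no larger power is allowed. We also answer a question of Sanders by constructing quasi-Fuchsian groups with $\delta$ arbitrarily close to $1$ which are not almost-Fuchsian. Finally, we find the optimal bound in CAT$(-1)$ Riemannian manifolds with a given curvature pinching.
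\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least two, let $\Gamma\simeq\pi_1(\Sigma)$ be a quasi-Fuchsian group, and let $\delta$ be the Hausdorff dimension of its limit set. The manifold $\Gamma\backslash\HH^3$ contains a $\pi_1$-injective minimal surface. In terms of its induced metric $g$ and second fundamental form $B$, set
\[
\cS=\frac{1}{\Vol(g)}\int_\Sigma\sqrt{1+\tfrac12\lVert B\rVert_g^2}\;dV_g,
\qquad
\cK=\frac{1}{\Vol(g)}\int_\Sigma\left(1+\tfrac12\lVert B\rVert_g^2\right)dV_g .
\]
Sanders \cite{San} proved that $\cS\le\delta$, deduced Bowen's rigidity theorem \cite{Bow79}, and extended the inequality to convex-cocompact surface groups in CAT$(-1)$ Riemannian manifolds of any dimension.

His argument passes through the topological entropy $h_{top}$ of $g$, which is at most $\delta$. If one estimates $h_{top}$ by Katok's inequality \cite{Kat82}, the same argument gives $\cK\le\delta^2$. This is stronger, since $\cS^2\le\cK$, and it is the best explicit bound that we know of. Glorieux \cite{Glo} and Kao \cite{Kao} refined the step $h_{top}\le\delta$ by inserting a geodesic stretch, which is defined dynamically and is not expressed through $B$. The second derivative of $\delta$ along the Fuchsian locus is known from work of Bridgeman-Taylor \cite{BT08} and McMullen \cite{McM08}, and Huang-Wang \cite{HW13} gave an upper bound for $\delta$ for almost-Fuchsian groups.

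Our main result, proved in \S\ref{sec:energy} and \S\ref{sec:qf}, makes no use of the entropy of $g$. We state it in terms of the critical exponent. This equals the Hausdorff dimension of the limit set for convex-cocompact groups, and in particular for quasi-Fuchsian groups.

\begin{theoremA}
Let $n\ge3$, let $\rho:\pi_1(\Sigma)\to\Isom(\HH^n)$ be discrete and faithful, and let $\delta$ be the critical exponent of its image $\Gamma$. Then every $\rho$-equivariant branched minimal immersion $\widetilde\Sigma\to\HH^n$ satisfies
\begin{equation}\label{eq:main}
\cS^2\ \le\ \cK\ \le\ \frac{2\pi\lvert\chi(\Sigma)\rvert}{\Vol(g)}\ \le\ \frac{2\delta^2}{1+\delta}.
\end{equation}
The last inequality is an equality if and only if $\Gamma$ preserves a totally geodesic plane.
\end{theoremA}

The new content is the last inequality. It has the following consequence in dimension three.

\begin{corollary*}
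Every $\pi_1$-injective minimal immersion of $\Sigma$ into a quasi-Fuchsian manifold with fundamental group $\pi_1(\Sigma)$ satisfies
\[
\delta\ \ge\ \cK^{2/3}\ \ge\ \cS^{4/3}
\qquad\text{and}\qquad
\int_\Sigma\lVert B\rVert_g^2\,dV_g\ \le\ 6\pi\lvert\chi(\Sigma)\rvert\left(1-\frac1\delta\right).
\]
In every genus, the exponents $2/3$ and $4/3$ and the constant $6\pi$ are optimal.
\end{corollary*}

The optimality in the corollary is detected near the Fuchsian locus. In \S\ref{sec:optimal} we show that \eqref{eq:main} is optimal at every value of $\delta$ once the dimension is allowed to grow, even as a bound for the smallest quantity $\cS^2$.

\begin{theoremB}
Fix $\Sigma$ and a number $\delta_*>1$. There are convex-cocompact representations $\rho_j:\pi_1(\Sigma)\to\SO_0(n_j,1)$, with equivariant least area minimal immersions into $\HH^{n_j}$, such that $\delta_j\to\delta_*$ and all four terms of \eqref{eq:main} converge to $2\delta_*^2/(1+\delta_*)$.
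\end{theoremB}

These examples are modelled on the exotic actions of $\PSL(2,\RR)$ on infinite dimensional hyperbolic space studied by Monod-Py \cite{MP14}. For a fixed dimension, such as $n=3$, we obtain optimality only to first order at $\delta=1$. We do not determine the exact extremal function in that case.

The corollary shows that $B$ is small in $L^2$ when $\delta$ is near $1$. Sanders proved that $B$ is then uniformly small for stable surfaces with a lower bound on the injectivity radius, so that the group is almost-Fuchsian and the minimal surface is unique. He left open whether $\delta$ near $1$ forces the group to be almost-Fuchsian without that hypothesis \cite[\S5]{San}. It does not.

\begin{theoremC}
For every $\Sigma$ and every $\varepsilon>0$ there is a quasi-Fuchsian group $\Gamma\simeq\pi_1(\Sigma)$ with $\delta<1+\varepsilon$ such that $\Gamma\backslash\HH^3$ contains at least two least area surfaces in the homotopy class of $\Sigma$. In particular, $\Gamma$ is not almost-Fuchsian.
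\end{theoremC}

Finally, in \S\ref{sec:cat} we treat ambient manifolds with $-b^2\le\Sec\le-1$. There the optimal upper bound turns out to be $\delta^2\min\{1,2b/(b+\delta)\}$.

\subsection{Plan of paper}
Background material is recalled in \S\ref{sec:prelim}. In \S\ref{sec:energy} we bound the energy of an equivariant harmonic map from below and examine the case of near equality. Theorem A, its corollary and Theorem C are proved in \S\ref{sec:qf}, and Theorem B in \S\ref{sec:optimal}. Variable curvature is the subject of \S\ref{sec:cat}. The appendix contains three technical lemmas.

\section{Preliminaries}\label{sec:prelim}

We write $G=\pi_1(\Sigma)$ and $A_0=2\pi\lvert\chi(\Sigma)\rvert$. Given a hyperbolic metric $h$ on $\Sigma$, we identify $\widetilde\Sigma$ with the upper half plane $\HH^2$. The area of $h$ is $A_0$. Unless stated otherwise, gradients, Laplacians and integrals refer to $h$. We regard $\HH^n$ as the upper sheet of $\langle x,x\rangle=-1$ in $\RR^{n,1}$, so that $\cosh d(x,y)=-\langle x,y\rangle$.

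\subsection{Minimal surfaces}
Let $X$ be a Hadamard manifold and let $f:\HH^2\to X$ be equivariant for a representation $\rho:G\to\Isom(X)$. The function $Q=\lVert df\rVert_h^2$ descends to $\Sigma$. When $X=\HH^n$, the map $f$ is harmonic exactly when
\begin{equation}\label{eq:harm}
\Delta f=Qf .
\end{equation}
A \emph{branched minimal immersion} is a non-constant map which is harmonic and weakly conformal for some $h$. Its induced metric is $g=\frac12Qh$, so $\int_\Sigma Q=2\Vol(g)$. Away from the finitely many branch points, the curvature of $g$ satisfies
\begin{equation}\label{eq:gauss}
-K_g=\frac2Q\left(1+\frac12\Delta\log Q\right)=-\Sec+\frac12\lVert B\rVert_g^2,
\end{equation}
where $\Sec$ is the curvature of $X$ on the tangent plane. If $m\ge0$ is the total branching order, the Gauss-Bonnet formula gives $\int_\Sigma -K_g\,dV_g=A_0-2\pi m$. For $X=\HH^n$, this and the Cauchy-Schwarz inequality yield
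\begin{equation}\label{eq:chain}
1\le\cS^2\le\cK=\frac{A_0-2\pi m}{\Vol(g)} .
\end{equation}
Evaluating \eqref{eq:gauss} at a maximum of $Q$ shows that $Q\le2$ when $X=\HH^n$. In Lemma \ref{lem:schauder} we deduce that each derivative of $Q$ is bounded by an absolute constant.

If $\rho$ is convex-cocompact, then the energy of the harmonic map attains its minimum over Teichm\"uller space \cite{GW07}. The minimizer is a branched minimal immersion, and it has least area among equivariant Lipschitz maps \cite{SU82}. In a quasi-Fuchsian manifold the least area surfaces are embedded \cite{FHS83}. They are stable, so by Schoen's estimate \cite{Sch83} their principal curvatures are bounded by an absolute constant $\kappa_0$.

\subsection{Almost-Fuchsian groups}
A quasi-Fuchsian group is \emph{almost-Fuchsian} if its quotient contains a minimal surface in the homotopy class of $\Sigma$ whose principal curvatures $\pm\lambda$ satisfy $\lambda<1$. Here $\lVert B\rVert_g^2=2\lambda^2$. We use three results of Uhlenbeck \cite{Uhl83}.
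\begin{itemize}
\item Such a surface is the only closed minimal surface in the quotient.
\item Its equidistant surfaces foliate the quotient. The one at distance $r$ has principal curvatures $(\tanh r\pm\lambda)/(1\pm\lambda\tanh r)$. Hence the $r$-neighborhood of the minimal disk in $\HH^3$ is convex when $\tanh r\ge\max\lambda$.
\item For every hyperbolic metric $h$ there are almost-Fuchsian groups with $B\not\equiv0$ for which $(g,B)$ is arbitrarily $C^\infty$-close to $(h,0)$.
\end{itemize}

\subsection{Critical exponents and limit sets}
Let $\rho$ be discrete and faithful with image $\Gamma$. The \emph{critical exponent} $\delta$ is the infimum of those $s$ for which $\sum_{\gamma\in\Gamma}e^{-sd(o,\gamma o)}$ converges. If $\Gamma$ is convex-cocompact and $X$ is CAT$(-1)$, then $\delta$ is the Hausdorff dimension of the limit set $\Lambda_\Gamma$ in a Gromov metric \cite{Sul79,Coo93}.

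For $X=\HH^n$, represent the points of $\Lambda_\Gamma$ by null vectors $\xi$ with $\langle o,\xi\rangle=-1$. The Patterson-Sullivan measure \cite{Sul79} is a probability measure $\mu$ on $\Lambda_\Gamma$ such that
\begin{equation}\label{eq:PS}
\int H(\gamma\xi)\,d\mu(\xi)=\int H(\xi)\,d\mu(\xi)\qquad(\gamma\in\Gamma)
\end{equation}
for every continuous function $H$ on the future light cone which is homogeneous of degree $-\delta$.

In our examples, $\delta$ will be estimated by a version of the standard local-to-global principle for quasi-geodesics (compare \cite{CDP90}). The proof is in the appendix.

\begin{lemma}\label{lem:ltg}
There is an absolute constant $k_0$ with the following property. Let $\Phi:\HH^2\to\HH^n$ be a possibly discontinuous map which is equivariant for $\rho:G\to\Isom(\HH^n)$. Let $t,L,D>0$ satisfy $tL>2D+k_0$, and suppose that
\[
\lvert d(\Phi x,\Phi y)-t\,d(x,y)\rvert\le D\qquad\text{whenever } d(x,y)\le2L .
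\]
Then $\rho$ is discrete, faithful and convex-cocompact, and $\delta\le L/(tL-2D-k_0)$.
\end{lemma}

\section{Energy}\label{sec:energy}

In this section we bound the energy of a harmonic map from below in terms of the critical exponent.

\begin{theorem}\label{thm:energy}
Let $X$ be a Hadamard manifold with $\Sec\ge-1$, and let $\rho:G\to\Isom(X)$ be discrete and faithful with critical exponent $\delta$. For every hyperbolic metric $h$ and every $\rho$-equivariant harmonic map $f:\HH^2\to X$,
\[
\int_\Sigma Q\ \ge\ A_0\,\frac{1+\delta}{\delta^2}.
\]
\end{theorem}

The proof unfolds the integral to $\HH^2$ by means of a partition of unity built from the Poincar\'e series. Normalized Poincar\'e series of this kind are familiar from the work of Besson-Courtois-Gallot \cite{BCG95}. The integration by parts against a Busemann function below is the classical proof that the spectrum of $\HH^2$ lies above $1/4$. The resulting estimate is a relative of the inequalities between drift, entropy and growth for Brownian motion, for which see \cite{Led10}.

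Let $\beta=-\log\operatorname{Im}z$, so that $\lvert\nabla\beta\rvert=1$ and $\Delta\beta=1$. Suppose that $u$ is a smooth Lipschitz function on $\HH^2$, and that $s>0$ is such that $e^{-su}$ is integrable. Put
\[
t=\frac1s,\qquad \psi=\log\sum_{\gamma\in G}e^{-su\circ\gamma},\qquad v=su+\psi,\qquad p=e^{-v}.
\]
Because $u$ is Lipschitz, the series and its termwise gradient converge locally uniformly. Thus $\psi$ is $G$-invariant and $C^1$, and $\lvert\nabla v\rvert\le2s\sup\lvert\nabla u\rvert$. Moreover $\sum_\gamma p\circ\gamma=1$, so
\begin{equation}\label{eq:unfold}
\int_{\HH^2}pF=\int_\Sigma F\qquad\text{for every continuous $G$-invariant }F .
\end{equation}
In particular $\int p=A_0$. If $Y$ is a bounded $C^1$ vector field and $F$ is a bounded continuous function, then
\begin{equation}\label{eq:parts}
\dv Y\le F\quad\Longrightarrow\quad\int_{\HH^2}p\,\langle\nabla v,Y\rangle\le\int_{\HH^2}pF,
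\end{equation}
with equality if $\dv Y=F$. To see this, integrate $\dv(\zeta pY)$, where $\zeta$ is a cutoff function equal to $1$ on a ball of radius $R$ with $\lvert\nabla\zeta\rvert\le1/R$, and let $R\to\infty$.

\begin{lemma}\label{lem:identities}
Let $I=\int p\lvert\nabla v-\nabla\beta\rvert^2$ and $J=\int p\lvert\nabla\psi\rvert^2$. Then
\begin{gather}
\int p\lvert\nabla u\rvert^2=t^2(A_0+I+J),\qquad \int p\,\langle\nabla v,\nabla u\rangle=t(A_0+I),\label{eq:two}\\
\int p\lvert\nabla u-t\nabla\beta\rvert^2\le2t^2(I+J).\label{eq:three}
\end{gather}
\end{lemma}

\begin{proof}
Taking $Y=\nabla\beta$ in \eqref{eq:parts} gives $\int p\langle\nabla v,\nabla\beta\rangle=A_0$. Therefore
\[
\int p\lvert\nabla v\rvert^2=A_0+I .
\]
Since $\psi$ is invariant and $\sum_\gamma\nabla(p\circ\gamma)=0$, we also have
\[
\int_{\HH^2} p\,\langle\nabla v,\nabla\psi\rangle=-\int_\Sigma\Big\langle\sum_\gamma\nabla(p\circ\gamma),\nabla\psi\Big\rangle=0 .
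\]
All three statements now follow from $u=t(v-\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Fix $o\in X$ and let $w=\cosh d(o,\cdot)$. By Hessian comparison, $\nabla^2w$ is at most $w$ times the metric of $X$. As $f$ is harmonic, it follows that $\Delta(w\circ f)\le Q\,(w\circ f)$. Hence the smooth Lipschitz function $u=\log(w\circ f)$ satisfies
\begin{equation}\label{eq:riccati}
\Delta u+\lvert\nabla u\rvert^2\le Q .
\end{equation}
For $s>\delta$ the function $e^{-su}$ is integrable, because its integral over the $\gamma$-translate of a compact fundamental domain is at most a constant times $e^{-sd(o,\rho(\gamma)o)}$. Apply \eqref{eq:parts} with $Y=\nabla u$ and $F=Q-\lvert\nabla u\rvert^2$. By \eqref{eq:unfold} and \eqref{eq:two},
\begin{equation}\label{eq:deficit}
\int_\Sigma Q\ \ge\ \int p\left(\langle\nabla v,\nabla u\rangle+\lvert\nabla u\rvert^2\right)=t(t+1)(A_0+I)+t^2J .
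\end{equation}
Now discard $I$ and $J$, and let $s$ decrease to $\delta$.
\end{proof}

Next we show that near equality forces $Q$ to be nearly constant, uniformly in the dimension. For a branched minimal immersion into $\HH^n$ we have $Q\le2$, so Theorem \ref{thm:energy} gives $\delta\ge1$.

\begin{proposition}\label{prop:stable}
There is an absolute constant $C$ with the following property. If $f$ is a branched minimal immersion as in Theorem A, and $q=(1+\delta)/\delta^2$, then
\[
\frac1{A_0}\int_\Sigma(Q-q)^2\ \le\ C\delta\left(\frac1{A_0}\int_\Sigma(Q-q)\right)^{1/2}.
\]
\end{proposition}

\begin{proof}
Keep the notation of the last proof, with $s>\delta\ge1$. Put $\varphi=Q-t(t+1)$ and $Z=\nabla u-t\nabla\beta$. By \eqref{eq:three} and \eqref{eq:deficit},
\begin{equation}\label{eq:Z}
\int_{\HH^2} p\lvert Z\rvert^2\le2\int_\Sigma\varphi .
\end{equation}
In $\HH^n$, equation \eqref{eq:harm} makes \eqref{eq:riccati} an equality. Subtracting the identity $\Delta(t\beta)+\lvert\nabla(t\beta)\rvert^2=t(t+1)$ gives
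\[
\varphi=\dv Z+\langle Z,\nabla u+t\nabla\beta\rangle .
\]
Multiply by $p\varphi$, integrate, and use \eqref{eq:parts} with $Y=\varphi Z$. This yields
\[
\int_\Sigma\varphi^2=\int_{\HH^2}p\,\big\langle Z,\ \varphi(\nabla v+\nabla u+t\nabla\beta)-\nabla Q\big\rangle .
\]
Here $\lvert\varphi\rvert\le2$, $\lvert\nabla u\rvert\le1$, $\lvert\nabla v\rvert\le2s$ and $t<1$, while $\lvert\nabla Q\rvert$ is bounded by Lemma \ref{lem:schauder}. So the right side is at most an absolute constant times $s\int p\lvert Z\rvert$. Apply the Cauchy-Schwarz inequality and \eqref{eq:Z}, and let $s$ decrease to $\delta$.
\end{proof}

\section{Limit sets of quasi-Fuchsian groups}\label{sec:qf}

\begin{proof}[Proof of Theorem A]
Since $\int_\Sigma Q=2\Vol(g)$, the inequalities follow from \eqref{eq:chain} and Theorem \ref{thm:energy}. If $\Gamma$ preserves a plane, then $\delta=1$ and every term of \eqref{eq:main} equals $1$.

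Conversely, suppose that the last inequality is an equality, and put $t_*=1/\delta\le1$. Proposition \ref{prop:stable} gives $Q\equiv t_*(t_*+1)$. If $t_*=1$, then $B=0$ by \eqref{eq:gauss}, so the image of $f$ is an invariant totally geodesic plane. It remains to exclude $t_*<1$.

Let $\mathcal W$ be the space of functions $\langle f,\xi\rangle$ with $\xi\in\RR^{n,1}$. It is finite dimensional and $G$-invariant, and it contains $e^u$. Its elements are real analytic, since by \eqref{eq:harm} they are eigenfunctions of $\Delta$.

Take $s_j$ decreasing to $\delta$. By \eqref{eq:Z}, $\int p_j\lvert Z_j\rvert^2\to0$. Let $U$ be a disk about a point $x_0$ which is disjoint from its translates. The gradient bound for $v_j$ gives $p_j\ge c\,p_j(\gamma x_0)$ on $\gamma U$, with $c>0$ independent of $j$ and $\gamma$. Since $\sum_\gamma p_j(\gamma x_0)=1$, there are $\gamma_j\in G$ with $\int_{\gamma_jU}\lvert Z_j\rvert^2\to0$. After passing to a subsequence,
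\[
u\circ\gamma_j-u(\gamma_jx_0)\to u_\infty,\qquad \beta\circ\gamma_j-\beta(\gamma_jx_0)\to\beta_\infty
\]
locally uniformly, where $e^{u_\infty}\in\mathcal W$ and $\beta_\infty$ is a Busemann function. On $U$ we have $u_\infty=t_*\beta_\infty$. By analyticity, $e^{t_*\beta_\infty}\in\mathcal W$.

Translating by $G$, we find that $\mathcal W$ contains $(\lvert z-\zeta\rvert^2/\operatorname{Im}z)^{t_*}$ for infinitely many $\zeta\in\RR$. When $t_*<1$, these functions are linearly independent. Indeed, a relation among them gives, on multiplying by $(\operatorname{Im}z)^{t_*}$ and letting $\operatorname{Im}z\to0$, a relation among the functions $\lvert x-\zeta\rvert^{2t_*}$ on $\RR$. Each of these fails to be $C^2$ at its own $\zeta$ and nowhere else. This contradicts $\dim\mathcal W<\infty$.
\end{proof}

To see that the constants in the corollary are optimal, we expand $\delta$ near the Fuchsian locus. The expansion can also be derived from McMullen's formula for the Hessian of $\delta$ \cite{McM08}. We give a direct proof.

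\begin{proposition}\label{prop:expansion}
Along any sequence of almost-Fuchsian groups with $B\not\equiv0$ and $(g,B)\to(h,0)$ smoothly,
\[
\delta-1=\left(\frac13+o(1)\right)\frac1{\Vol(g)}\int_\Sigma\lVert B\rVert_g^2\,dV_g .
\]
\end{proposition}

\begin{proof}
In this proof all operators refer to $g$. Let $f$ be the minimal immersion, $N$ its unit normal, and $\lambda_0=\max\lambda$. Then $\Delta f=2f$, and the Codazzi equation gives $\Delta N=-2\lambda^2N$. For $\xi\in\Lambda_\Gamma$ put
\[
a=-\langle f,\xi\rangle>0,\qquad b=\langle N,\xi\rangle,\qquad \nu=b/a .
\]
Since $\xi$ is null, $\lvert\nabla a\rvert^2=a^2-b^2$ and $\lvert\nabla b\rvert^2=\lambda^2(a^2-b^2)$.

If $\tanh r=\lambda_0$, then the $r$-neighborhood of the minimal disk is convex. Its support planes have outward normals $f\sinh r\pm N\cosh r$, and $\xi$ lies in the boundary at infinity of the neighborhood. Thus $-a\sinh r\pm b\cosh r\le0$, which means that $\lvert\nu\rvert\le\lambda_0$.

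For any smooth function $F(a,b)$ the mixed terms cancel in the following divergence:
\begin{equation}\label{eq:div}
\dv(F_a\nabla a-F_b\nabla b)=2aF_a+2\lambda^2bF_b+(a^2-b^2)(F_{aa}-\lambda^2F_{bb}).
\end{equation}
If $F$ is homogeneous of degree $-\delta$, then by \eqref{eq:PS} the $\mu$-integral of this vector field descends to $\Sigma$. So the right side of \eqref{eq:div} has integral zero against $d\mu\,dV_g$. Write $[\,\cdot\,]$ for the average with respect to $a^{-\delta}d\mu\,dV_g$. The choices $F=a^{-\delta}$ and $F=b^2a^{-\delta-2}$ give
\[
[\nu^2]=\frac{\delta-1}{\delta+1},\qquad
2\big[\lambda^2(1-3\nu^2)\big]=(\delta+2)\big[\nu^2\big(\delta+1-(\delta+3)\nu^2\big)\big].
\]
As $\lvert\nu\rvert\le\lambda_0\to0$, we obtain $\delta-1=O(\lambda_0^2)$, and then
\[
\delta-1\sim2[\nu^2]\sim\tfrac23[\lambda^2]=\tfrac13\big[\lVert B\rVert_g^2\big].
\]

It remains to remove the weight $\phi=\int a^{-\delta}d\mu$. We have $\lvert\nabla\log\phi\rvert\le\delta$, and \eqref{eq:div} with $F=a^{-\delta}$ gives $\lvert\Delta\phi\rvert=O(\lambda_0^2)\phi$. The functions $\phi/\max\phi$ are therefore equicontinuous, and each of their uniform limits is harmonic on $(\Sigma,h)$. Hence $\phi/\max\phi\to1$ uniformly, and the proposition follows.
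\end{proof}

\begin{proof}[Proof of the corollary]
Since $1+\delta\ge2\sqrt\delta$, Theorem A gives $\cS^2\le\cK\le\delta^{3/2}$. It also gives
\[
\int_\Sigma\lVert B\rVert_g^2\,dV_g=2\big(A_0-\Vol(g)\big)\le A_0\frac{(2\delta+1)(\delta-1)}{\delta^2}\le3A_0\left(1-\frac1\delta\right).
\]
Along a sequence as in Proposition \ref{prop:expansion}, let $x$ be the mean of $\lVert B\rVert_g^2$. Then $\delta-1\sim x/3$, $\cK-1=x/2$, $\cS-1\sim x/4$ and $\Vol(g)\to A_0$. So none of the three constants can be improved.
\end{proof}

We turn to Theorem C. The groups will have a short geodesic whose rotation angle is a large fixed multiple of its length. A link between such geodesics and the presence of several minimal surfaces appears in work of Huang-Wang \cite{HW19}, and the effect of short geodesics on $\delta$ was studied by McMullen \cite{McM99}. We will use the following facts from \cite{AB60}. A Beltrami coefficient of norm less than $1$ has a unique solution fixing $0,1,\infty$. If the coefficients have norms bounded away from $1$ and converge almost everywhere, then the solutions converge uniformly on the sphere.

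\begin{proof}[Proof of Theorem C]
\emph{Step 1: the groups.} Fix $\kappa>\kappa_0$. Choose a smooth $\pi$-periodic function $\omega$ with $\omega(\theta)=\theta$ near $0$ and $1+\kappa^2\omega'>0$. Define
\[
w_0(re^{i\theta})=r^{1+i\kappa}e^{i\theta-\kappa\omega(\theta)} .
\]
In logarithmic coordinates this is $(\sigma,\theta)\mapsto(\sigma-\kappa\omega(\theta),\kappa\sigma+\theta)$, which is a bi-Lipschitz diffeomorphism with Jacobian $1+\kappa^2\omega'$. Thus $w_0$ is quasiconformal, and $w_0(x)=x\lvert x\rvert^{i\kappa}$ for real $x$. Its Beltrami coefficient $\mu_0$ is invariant under real dilations and under $\iota(z)=-z$. It vanishes in sectors about the real axis. So it is supported in a set $S$ which meets each half plane in a hyperbolic neighborhood of finite radius of the imaginary axis.

For small $\ell$, let $\Gamma_\ell$ uniformize a hyperbolic metric on $\Sigma$ which has a reflection fixing pointwise a simple closed geodesic of length $\ell$. Such a metric is obtained by doubling a planar surface with geodesic boundary. Arrange that $c(z)=e^\ell z$ represents this geodesic. Then $z\mapsto-\bar z$ normalizes $\Gamma_\ell$, and hence so does $\iota$.

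By the collar lemma, the distance between distinct lifts of the geodesic tends to infinity as $\ell\to0$. So for small $\ell$ the translates of $S$ under $\Gamma_\ell/\langle c\rangle$ have disjoint interiors. Spread $\mu_0$ over these translates. This gives a coefficient $\mu_\ell$ which is invariant under $\Gamma_\ell$ and $\iota$. Let $w_\ell$ be its normalized solution, and consider the quasi-Fuchsian group $\Gamma=w_\ell\Gamma_\ell w_\ell^{-1}$.

\emph{Step 2: $\delta\to1$ as $\ell\to0$.} For a triple $T$ of distinct points of the sphere, let $\cen T\in\HH^3$ be the center of the ideal triangle it spans. There is a constant $D$ such that
\begin{equation}\label{eq:cen}
\lvert d(\cen w_0T,\cen w_0T')-d(\cen T,\cen T')\rvert\le D
\end{equation}
for all triples $T,T'$ in $\RR\cup\{\infty\}$. Indeed, if $x_1,x_2$ is the closest pair in $T$, then in the upper half space $\cen T$ lies within bounded distance of $(x_1,\lvert x_1-x_2\rvert)$. The map $x\mapsto x\lvert x\rvert^{i\kappa}$ is bi-Lipschitz, so $\cen w_0T$ lies within bounded distance of $(w_0(x_1),\lvert x_1-x_2\rvert)$. For the same reason, the map $(x,y)\mapsto(w_0(x),y)$ changes $\cosh d$ by a bounded factor. This proves \eqref{eq:cen}.

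For each $x\in\HH^2$ choose, $\Gamma_\ell$-equivariantly, a real triple $T_x$ with center $x$. Put $\Phi_\ell(x)=\cen w_\ell T_x$. We claim that for each $L$ and all sufficiently small $\ell$,
\[
\lvert d(\Phi_\ell x,\Phi_\ell y)-d(x,y)\rvert\le D+1\qquad\text{whenever }d(x,y)\le2L .
\]
Suppose that this fails for $\ell_j\to0$ at points $x_j,y_j$. Choose $M_j\in\PSL(2,\RR)$ with $M_j(i)=x_j$, and pull the lifts of the short geodesic back by $M_j$. After passing to a subsequence, either all of them leave every compact set, or one converges and the others leave every compact set. So $M_j^*\mu_{\ell_j}$ converges almost everywhere, either to $0$ or to $M^*\mu_0$ for some $M\in\PSL(2,\RR)$. After post-composition with M\"obius maps, $w_{\ell_j}M_j$ then converges uniformly to the identity or to $w_0M$. The triples $M_j^{-1}T_{x_j}$ and $M_j^{-1}T_{y_j}$ have bounded centers, so they subconverge to triples of distinct points. This contradicts \eqref{eq:cen}, and proves the claim.

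Lemma \ref{lem:ltg}, with $t=1$ and $L$ arbitrarily large, now shows that $\delta\to1$.

\emph{Step 3: the short geodesic.} The element $c'=w_\ell cw_\ell^{-1}$ is multiplication by $e^{\mathcal L}$. Here $\mathcal L=\log w_\ell(e^\ell)$, and we use the continuous branch of $\log w_\ell$ on $(0,\infty)$ which vanishes at $1$. Since $\mu_\ell\to\mu_0$ almost everywhere, $w_\ell\to w_0$. With $k=\lfloor1/\ell\rfloor$ we obtain $k\mathcal L=\log w_\ell(e^{k\ell})\to1+i\kappa$. Thus $\mathcal L=(1+i\kappa+o(1))\ell$.

\emph{Step 4: non-uniqueness.} The map $w_\ell\iota w_\ell^{-1}$ is a M\"obius involution fixing $0$ and $\infty$, so it equals $\iota$. It normalizes $\Gamma$ and exchanges the two components of the domain of discontinuity. Suppose that $\Gamma\backslash\HH^3$ contains only one least area surface. Its lift is then an embedded disk which is invariant under $\iota$, and $\iota$ exchanges the two sides of the disk. The fixed geodesic of $\iota$, which is the axis of $c'$, must therefore lie in the disk.

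The unit normal of the disk is invariant under $c'$. So along a segment of the axis of length $\operatorname{Re}\mathcal L$, it turns relative to parallel transport through an angle congruent to $\operatorname{Im}\mathcal L$ modulo $2\pi$. For small $\ell$ it follows that some principal curvature is at least $\operatorname{Im}\mathcal L/\operatorname{Re}\mathcal L=\kappa+o(1)$. This contradicts the bound $\kappa_0$. Hence there are at least two least area surfaces, and by Uhlenbeck's uniqueness theorem $\Gamma$ is not almost-Fuchsian.
\end{proof}

\section{From $\HH^3$ to $\HH^n$: optimality}\label{sec:optimal}

Let $\mathcal H$ be a separable real Hilbert space with a Lorentzian form, and let $\HH^\infty\subset\mathcal H$ be the upper sheet of its hyperboloid. We need the following result of Monod and Py.

\begin{theorem}[\cite{MP14}]\label{thm:MP}
For $0<t<1$ there are a continuous representation $\rho_t:\PSL(2,\RR)\to\Isom(\HH^\infty)$, a smooth $\rho_t$-equivariant map $f_t:\HH^2\to\HH^\infty$, and a constant $D_0$, with the following properties. The metric induced by $f_t$ is $\tau=t(t+1)/2$ times the hyperbolic metric, and for all $x,y\in\HH^2$,
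\[
\lvert d(f_tx,f_ty)-t\,d(x,y)\rvert\le D_0 .
\]
\end{theorem}

The restriction of $\rho_t$ to a closed surface group has critical exponent $1/t$, and $f_t$ has area $\tau A_0$. These numbers give equality in \eqref{eq:main}. Convex-cocompact surface groups in $\HH^\infty$ are studied in \cite{Xu}. Our task is to reproduce these numbers in finite dimensions. We cut $\Sigma$ along a short geodesic, approximate the two resulting free groups separately, and place the two halves in orthogonal directions.

\begin{proposition}\label{prop:approx}
For $0<t<1$ and $\varepsilon>0$ there are an integer $n$, a convex-cocompact representation $\rho:G\to\SO_0(n,1)$ with $\delta\le1/t+\varepsilon$, and a $\rho$-equivariant Lipschitz map $\widetilde\Sigma\to\HH^n$ of area at most $\tau A_0+\varepsilon$ on $\Sigma$.
\end{proposition}

\begin{proof}
The image under $f_t$ of a geodesic is a quasi-geodesic. It therefore stays within a distance $r_0$, depending only on $t$, of a unique geodesic of $\HH^\infty$. Put $D=2D_0+2r_0+4$. Choose $L$ with $tL>2D+k_0$ and $L/(tL-2D-k_0)\le1/t+\varepsilon$, and put $R=2L+2$.

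\emph{Step 1: the surface.} Choose a hyperbolic metric on $\Sigma$ with a separating simple closed geodesic $c$ of length $\ell<\varepsilon/4$. Take $\ell$ so small that distinct lifts of $c$ are more than $R$ apart. Fix a lift $\tilde c$, and denote also by $c$ a generator of its stabilizer. Call the closures of the components of the complement of all the lifts \emph{pieces}, and let $Y_1,Y_2$ be the two pieces containing $\tilde c$. Their stabilizers $G_1,G_2$ are free, and $G=G_1*_{\langle c\rangle}G_2$.

Let $\Pi\subset\mathcal H$ be the Lorentzian plane spanned by the geodesic close to $f_t(\tilde c)$. It is invariant under $\rho_t(c)$, which translates along this geodesic.

Take a geodesic triangulation of $\Sigma$ containing $c$ in its $1$-skeleton. Subdivide each triangle into $k^2$ triangles, using normalized barycentric coordinates in the hyperboloid. As $k\to\infty$ the mesh tends to $0$ and the angles stay bounded below. Also $d(f_tx,f_ty)/d(x,y)\to\sqrt\tau$ uniformly as $d(x,y)\to0$. We can thus fix $k$ so that the mesh is less than $1$, and so that the geodesic triangles spanned by the $f_t$-images of the vertices have total area at most $\tau A_0+\varepsilon/2$ on $\Sigma$.

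Let $P_i$ be a finite set of representatives for the vertices in $Y_i$ modulo $G_i$. Let $\Omega\subset\HH^2$ be a compact set containing $P_1$, $P_2$ and a fundamental segment of $\tilde c$.

\emph{Step 2: the representation.} By Lemma \ref{lem:free}, there are finite dimensional subspaces $W_i=\Pi\oplus E_i\subset\mathcal H$ containing $f_t(P_i)$, with $E_i\perp\Pi$ and $\dim E_i\ge3$, and representations $\rho_i:G_i\to\SO_0(W_i)$, with the following properties.
\begin{enumerate}
\item $\rho_i(c)=\rho_t(c)$ on $\Pi$. Consequently $\rho_i(c)$ acts on $E_i$ by some $U_i\in\SO(E_i)$.
\item The map on the vertices of $Y_i$ defined by $\Phi_i(\gamma x)=\rho_i(\gamma)f_t(x)$, for $\gamma\in G_i$ and $x\in P_i$, agrees with $f_t$ at all vertices within distance $R+1$ of $\Omega$.
\end{enumerate}
Indeed, these conditions involve only finitely many group elements and vectors.

Every element of a compact connected semisimple Lie group is a commutator \cite{Got49}. Also $c=[a_1,b_1]\cdots[a_l,b_l]$ for a suitable free basis of $G_i$. Hence there are homomorphisms $\sigma_1:G_1\to\SO(E_2)$ and $\sigma_2:G_2\to\SO(E_1)$ with $\sigma_1(c)=U_2$ and $\sigma_2(c)=U_1$. Form the abstract orthogonal sum
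\[
\RR^{n,1}=\Pi\oplus E_1\oplus E_2 .
\]
On this space $\rho_1\oplus\sigma_1$ and $\rho_2\oplus\sigma_2$ agree at $c$, so they define a representation $\rho:G\to\SO_0(n,1)$. From now on we view each $\Phi_i$ as a map to $\HH^n$.

\emph{Step 3: the critical exponent.} Let $x,y$ be vertices with $d(x,y)\le R$. If both lie in $Y_i$, we may translate by $G_i$ so that $x\in P_i$. Then (2) gives
\begin{equation}\label{eq:same}
d(\Phi_ix,\Phi_iy)=d(f_tx,f_ty).
\end{equation}

Suppose instead that $x\in Y_1$ and $y\in Y_2$. Translating by a power of $c$, we may assume that the segment $[x,y]$ meets $\tilde c$ at a point of $\Omega$. Write $f_tx=x'+x''$ and $f_ty=y'+y''$, with $x',y'\in\Pi$ and $x'',y''\perp\Pi$. By (2) and the orthogonality of $E_1$ and $E_2$,
\[
\cosh d(\Phi_1x,\Phi_2y)=-\langle x',y'\rangle .
\]
The reversed Cauchy-Schwarz inequality in $\Pi$ gives
\[
-\langle x',y'\rangle\ge\sqrt{1+\lvert x''\rvert^2}\sqrt{1+\lvert y''\rvert^2}\ge\lvert\langle x'',y''\rangle\rvert .
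\]
So $\cosh d(f_tx,f_ty)\le2\cosh d(\Phi_1x,\Phi_2y)$, and therefore
\[
d(\Phi_1x,\Phi_2y)\ge t\,d(x,y)-D_0-\log4 .
\]
For an upper bound, let $z$ be a vertex on $\tilde c$ within distance $1$ of the crossing point. The points $\Phi_1z$ and $\Phi_2z$ have the same projection to the geodesic $\Pi\cap\HH^n$, and both lie within $r_0$ of it. Hence
\[
d(\Phi_1x,\Phi_2y)\le d(f_tx,f_tz)+2r_0+d(f_tz,f_ty)\le t\,d(x,y)+2+2D_0+2r_0 .
\]

Now assign to each point of $\HH^2$, equivariantly, a piece $\gamma Y_i$ containing it and a vertex $\gamma x$ of that piece within distance $1$. Send the point to $\rho(\gamma)\Phi_i(x)$. Two points at distance at most $2L$ lie in the same piece or in adjacent pieces, and their vertices are at most $R$ apart. By the estimates above, the resulting map satisfies the hypothesis of Lemma \ref{lem:ltg} with the constants $t,L,D$. So $\rho$ is convex-cocompact and $\delta\le1/t+\varepsilon$.

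\emph{Step 4: the area.} Cut $\Sigma$ along $c$ and insert an annulus, triangulated with two triangles for each edge of $c$. The maps $\Phi_1$ and $\Phi_2$ determine a $\rho$-equivariant map on the vertices of the universal cover of the new surface. Extend it by sending each triangle to a geodesic triangle. By \eqref{eq:same} and Step 1, the old triangles contribute area at most $\tau A_0+\varepsilon/2$.

Each triangle of the annulus has a side $[\Phi_iz,\Phi_iz']$, where $[z,z']$ is the corresponding edge of $\tilde c$. This side has length at most $d(z,z')$, because $\tau<1$. The area of a hyperbolic triangle is at most the length of any one side: in polar coordinates about the opposite vertex, $\int(\cosh r-1)\,d\theta\le\int\sinh r\,d\theta$. So the annulus contributes at most $2\ell<\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $t=1/\delta_*$, and apply Proposition \ref{prop:approx} with $\varepsilon\to0$. Let $f_j$ be least area branched minimal immersions for the resulting representations. Let $g_j$ be their induced metrics and $h_j$ the conformal hyperbolic metrics. Then
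\[
\limsup\delta_j\le\delta_*,\qquad \limsup\Vol(g_j)\le\tau A_0=A_0\frac{1+\delta_*}{2\delta_*^2}.
\]
The function $(1+\delta)/\delta^2$ is strictly decreasing. Theorem A therefore forces $\delta_j\to\delta_*$ and $\Vol(g_j)\to\tau A_0$.

It remains to treat $\cS$. By Proposition \ref{prop:stable}, the functions $\varphi_j=Q_j-2\tau$ tend to $0$ in $L^2(h_j)$. By Lemma \ref{lem:schauder}, it follows that
\[
\int_\Sigma\lvert\nabla Q_j\rvert^2=-\int_\Sigma\varphi_j\Delta Q_j\to0,\qquad
\int_\Sigma(\Delta Q_j)^2=\int_\Sigma\varphi_j\Delta^2Q_j\to0 .
\]
By \eqref{eq:gauss}, the density of $\sqrt{-K_{g_j}}\,dV_{g_j}$ with respect to $dV_{h_j}$ is
\[
\left(\frac{Q_j}2\Big(1+\frac12\Delta\log Q_j\Big)\right)^{1/2}.
\]
This density is non-negative, and it converges to $\sqrt\tau$ in measure. Hence
\[
\liminf\cS_j\ge\frac{\sqrt\tau A_0}{\tau A_0}=\tau^{-1/2}.
\]
Thus all four terms of \eqref{eq:main} converge to $1/\tau=2\delta_*^2/(1+\delta_*)$. Finally, \eqref{eq:chain} shows that the integer $m$ tends to $0$, so $f_j$ is an immersion for all large $j$.
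\end{proof}

\section{CAT$(-1)$ Riemannian manifolds}\label{sec:cat}

In variable curvature, Sanders bounds the mean of $(-\Sec+\frac12\lVert B\rVert_g^2)^{1/2}$ by $\delta$ \cite[\S7]{San}. The optimal form of this estimate depends on the lower curvature bound.

\begin{theorem}
Let $1\le b\le\infty$, and let $X$ be a Hadamard manifold with $-b^2\le\Sec\le-1$. Let $\rho:G\to\Isom(X)$ be convex-cocompact, with limit set of Hausdorff dimension $\delta$. Then every equivariant branched minimal immersion satisfies
\[
\frac1{\Vol(g)}\int_\Sigma\left(-\Sec+\frac12\lVert B\rVert_g^2\right)dV_g\ \le\ \frac{A_0}{\Vol(g)}\ \le\ \delta^2\min\left\{1,\frac{2b}{b+\delta}\right\},
\]
where the minimum is read as $1$ when $b=\infty$. For every $\Sigma$, every $b$ and every $\delta\ge1$, the bound is attained or is approached by a sequence of examples.
\end{theorem}

\begin{proof}
The first inequality is the Gauss-Bonnet formula. For the second, let $u=\log\cosh d(o,f)$. Since $f$ is weakly conformal, $\lvert\nabla u\rvert^2\le Q/2$. For every $s>\delta$, \eqref{eq:unfold} and \eqref{eq:two} then give $\Vol(g)\ge A_0/s^2$. This proves the bound $\delta^2$, which is Katok's inequality in this setting.

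If $b<\infty$, multiply all distances in $X$ by $b$. The curvature becomes at least $-1$, the critical exponent becomes $\delta/b$, and the area becomes $b^2\Vol(g)$. Theorem \ref{thm:energy} now gives the bound $2b\delta^2/(b+\delta)$.

For $1\le\delta\le b$, a Fuchsian group in a space of constant curvature $-\delta^2$ gives equality throughout. For $\delta>b$, take the examples of Theorem B with $\delta_*=\delta/b$, and rescale them to have curvature $-b^2$.
\end{proof}

\textbf{Remark:} Thus the constant in Katok's bound cannot be improved under an upper curvature bound alone. The gain in Theorem A comes from the lower curvature bound, which enters through \eqref{eq:riccati}.

\section{Appendix}

\subsection{From local to global}

\begin{proof}[Proof of Lemma \ref{lem:ltg}]
Any four points of $\HH^n$ lie in a copy of $\HH^3$. So there is an absolute constant $k_0$ such that
\[
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+k_0 .
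\]
Let $x_0,x_1,\dots$ be points spaced at distance $L$ along a geodesic of $\HH^2$. Put $y_i=\Phi x_i$, $r_i=d(y_0,y_i)$ and $\alpha=tL-2D-k_0>0$. We know that $d(y_{i-1},y_{i+1})\ge2tL-D$ and $d(y_i,y_{i\pm1})\le tL+D$. Applied to the pairs $(y_0,y_i)$ and $(y_{i-1},y_{i+1})$, the four point inequality gives
\[
\max\{r_{i-1},r_{i+1}\}\ge r_i+\alpha .
\]
Since $r_0\le r_1$, induction shows that $r_{i+1}\ge r_i+\alpha$ for all $i\ge1$. Hence there is a constant $C$ with
\[
d(\Phi x,\Phi y)\ge\frac\alpha L\,d(x,y)-C\qquad\text{for all }x,y\in\HH^2 .
\]
The orbit maps of $\rho$ are therefore quasi-isometric embeddings. As $G$ is torsion-free, $\rho$ is discrete, faithful and convex-cocompact. Since $G$ has critical exponent $1$ in $\HH^2$, the last inequality also gives $\delta\le L/\alpha$.
\end{proof}

\subsection{Estimates independent of the dimension}

\begin{lemma}\label{lem:schauder}
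There are constants $C_k$, independent of $n$, such that every harmonic map $f:\HH^2\to\HH^n$ with $Q\le2$ satisfies $\lvert\nabla^kQ\rvert\le C_k$.
\end{lemma}

\begin{proof}
Fix $x\in\HH^2$, and apply an isometry so that $f(x)=(1,0,\dots,0)$. On the unit ball about $x$, the Euclidean norms of $f$ and $df$ are bounded by absolute constants. For each Euclidean unit covector $\eta$, the scalar function $\eta\circ f$ satisfies $\Delta(\eta\circ f)=Q\,(\eta\circ f)$. So it is bounded in $C^{1,1/2}$ on a smaller ball, by an absolute constant. Taking the supremum over $\eta$ gives such a bound for the vector valued function $f$, measured in the Euclidean norm. Consequently $Q=\langle df,df\rangle$ is bounded in $C^{0,1/2}$. Repeating the argument with the Schauder estimates, on successively smaller balls, gains one derivative each time.
\end{proof}

\subsection{Finite dimensional approximation for free groups}
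The next lemma is a Lorentzian version of a familiar approximation argument for unitary representations of free groups (compare \cite{Cho80}).

\begin{lemma}\label{lem:free}
Let $F$ be a finitely generated free group and let $\rho:F\to\Isom(\HH^\infty)$ be a representation. Let $V_0\subset\mathcal H$ be a finite dimensional subspace containing a timelike vector, and let $F_0\subset F$ be finite. Then there are a subspace $W\supset V_0$, of arbitrarily large finite dimension, and a representation $\rho':F\to\SO_0(W)$ such that $\rho'(\gamma)=\rho(\gamma)$ on $V_0$ for all $\gamma\in F_0$.
\end{lemma}

\begin{proof}
Fix a free basis, and let $k\ge1$ bound the word lengths of the elements of $F_0$. Let $V_j$ be the span of the spaces $\rho(\gamma)V_0$ with $\lvert\gamma\rvert\le j$. Let $W$ be any finite dimensional subspace strictly containing $V_{k+1}$.

For a basis element $a$, the map $\rho(a):V_k\to W$ is an isometric embedding of a Lorentzian subspace, and it preserves the time orientation. The orthogonal complements of its domain and its image in $W$ are Euclidean spaces of the same positive dimension. So it extends to an element $\rho'(a)\in\SO_0(W)$. These elements define $\rho'$.

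Since $\rho(a)^{-1}V_{k-1}\subset V_k$, we have $\rho'(a)^{\pm1}=\rho(a)^{\pm1}$ on $V_{k-1}$. Induction on the word length gives $\rho'(\gamma)=\rho(\gamma)$ on $V_0$ whenever $\lvert\gamma\rvert\le k$.
\end{proof}

\end{document}
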